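\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\JJ}{\mathcal{J}}

\title{On Huang's problem about large induced subgraphs of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang proved that an induced subgraph of the hypercube $Q^n$ with maximal
degree $k<\sqrt n$ has at most $2^{n-1}$ vertices, and he asked for the
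asymptotics of the largest possible size for other values of $k$. We show
that, throughout the range $\sqrt n\le k=o(n)$, this size is
$$ 2^{n-1}+2^n\,(k/n)^{(1+o(1))\,n/k}. $$
Our main contribution is the upper bound. It uses a
magnetic potential which also realises the magneto-spectral height of all subcubes of
$Q^n$ simultaneously. We also obtain a sharp bound for the Fourier
coefficients of Boolean functions of given sensitivity and a density bound
for abelian Cayley graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about the number of vertices by which an induced subgraph of
bounded degree can exceed one half of a hypercube (see Definition
\ref{def:excess} and Theorem \ref{thm:main} below). Let us first fix our
notation.

We identify the vertices of the hypercube $Q^n$ with the subsets of
$[n]=\{1,\dots,n\}$. The symmetric difference of $x,y\subset[n]$ is denoted
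by $x+y$, so their distance is $|x+y|$. The neighbours of $x$ are the vertices
$x+i:=x+\{i\}$, and $i$ is the \emph{direction} of the edge $\{x,x+i\}$. We do
not distinguish between a set $H$ of vertices and the subgraph induced by it.
For $x\in H$ we write
$$ N(x)=\{i\in[n]: x+i\in H\}, \qquad d_{\max}(H)=\max_{x\in H}|N(x)|. $$
Logarithms without a subscript are natural.

A \emph{magnetic potential} on a finite graph $G$ assigns a number
$\sigma(x,y)\in S^1$ to each oriented edge, with
$\sigma(y,x)=\overline{\sigma(x,y)}$. The corresponding \emph{magnetic
Laplacian} is
$$ \Delta^\sigma f(x)=\sum_{y\sim x}\big(f(x)-\sigma(x,y)f(y)\big). $$
Hu, Hua, Kamtue, Liu, M\"unch and Peyerimhoff \cite{HHKLMP} introduced the
\emph{magneto-spectral height} $\nu(G)$ as the supremum, over all $\sigma$, of
the smallest eigenvalue of $\Delta^\sigma$. Potentials attaining the supremum
are called \emph{maximal}. They showed that $\nu(Q^n)=n-\sqrt n$ and that
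$Q^n$ has only one maximal potential up to gauge equivalence. This potential
is our tool for studying the following quantity.

\begin{definition}[Excess] \label{def:excess}
The \emph{excess} of an induced subgraph $H\subset Q^n$ is
$\operatorname{exc}(H)=|H|-2^{n-1}$. For an integer $1\le k\le n$ we set
$$ \delta(n,k)=2^{-n}\max\{\operatorname{exc}(H): d_{\max}(H)\le k\}. $$
\end{definition}

Huang's theorem \cite{Hu19} says that $\delta(n,k)=0$ for $k<\sqrt n$. In the
concluding remarks of \cite{Hu19}, he considers the least number $g(n,k)$ of
vertices which forces an induced subgraph of $Q^n$ to have maximal degree at
least $k$, and he poses the problem of determining $g(n,k)$ asymptotically
for other values of $k$. In our notation,
$$ g(n,k+1)=2^{n-1}+2^n\delta(n,k)+1 \qquad (k<n). $$
Counting the edges which leave $H$ gives $\delta(n,k)\le k/(4n-2k)$. For
$k=o(n)$, the content of the problem is therefore the size of $\delta(n,k)$.
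Our main result reads as follows.

\begin{theorem} \label{thm:main}
There is a universal constant $C$ such that, for all integers $n,k$ with
$\sqrt n\le k\le n/2$ and for $m=n/k$,
\begin{equation} \label{eq:main}
\left(\frac{1}{8\lceil m\rceil}\right)^{\lceil m\rceil}
\le\delta(n,k)\le
\left(\frac{C(\log m)^8}{m}\right)^{m}.
\end{equation}
In particular, for $\sqrt n\le k=o(n)$ we have
$$ g(n,k+1)=2^{n-1}+2^n\left(\frac kn\right)^{(1+o(1))\,n/k}. $$
\end{theorem}

Thus the largest excess jumps from $0$ to
$2^{\,n-(\frac12+o(1))\sqrt n\log_2 n}$ as soon as $k$ reaches
$\lceil\sqrt n\,\rceil$. Solving \eqref{eq:main} for $k$ gives a density
version of Huang's theorem with the optimal leading constant.

\begin{corollary} \label{cor:inverse}
For $2^{-n}\le\varepsilon\le1/2$, let $D(n,\varepsilon)$ be the smallest
maximal degree of an induced subgraph of $Q^n$ with at least
$(\frac12+\varepsilon)2^n$ vertices. As $\varepsilon\to0$ we have, uniformly
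in $n$,
$$ D(n,\varepsilon)=(1+o(1))\max\left\{\sqrt n,\
n\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right\}. $$
\end{corollary}

\subsection{Structure of the paper}

Section \ref{sec:examples} describes the maximal potential of the hypercube
(Lemmas \ref{lem:clifford} and \ref{lem:mult}) and the subgraphs which give
the lower bound in \eqref{eq:main} (Example \ref{ex:codes}).

Section \ref{sec:general} contains the proof of the upper bound (Theorem
\ref{thm:upper}). A subgraph $H$ supports at least $\operatorname{exc}(H)$
independent ground states of the maximal potential, and we have to show that
there is no room for many of them. Our central tool is an exact decomposition
of any function on $H$ into pieces living in subcubes (Proposition
\ref{prop:decomp}). It implies that a function which is nearly a ground state
must have pieces involving almost $m$ directions (Lemma \ref{lem:poor}).
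These directions can be read off from the neighbourhoods of a few nearby
vertices, so there are only about $(k/m)^m$ possibilities for them (Lemma
\ref{lem:count}). On the other hand, a given set of $m$ directions is crossed
with weight at most about $(m/n)^m$ (Lemma \ref{lem:prop}). The product of
these two numbers is $m^{-m}$.

In Section \ref{sec:conseq} we prove Corollary \ref{cor:inverse} and apply
our bound to Fourier coefficients (Corollary \ref{cor:fourier}) and to Cayley
graphs (Corollary \ref{cor:cayley}). Section \ref{sec:problems} lists some
questions which remain open.

\subsection{Context and outlook}

Chung, F\"uredi, Graham and Seymour \cite{CFGS88} constructed subgraphs of
excess one and maximal degree $\lceil\sqrt n\,\rceil$. By work of Gotsman and
Linial \cite{GL92}, Huang's matching lower bound for the degree implies the
Sensitivity Conjecture.

The closest earlier result to our upper bound is due to Gopalan, Servedio,
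Tal and Wigderson \cite{GSTW16} (see also \cite{LTZ18}). They proved that a
Boolean function of sensitivity $k$ has Fourier weight $O(e^{-c\ell/k})$
above level $\ell$, with a universal constant $c>0$. This yields
$2^{-n}\operatorname{exc}(H)=O(e^{-cm/2})$, provided that both $H$ and its
complement have maximal degree at most $k$. We are not aware of a stronger
earlier bound. Theorem \ref{thm:main} needs no assumption on the complement,
improves the order of the exponent from $m$ to $m\log m$, and identifies its
leading constant. We claim no originality for the construction behind the
lower bound. It is a variant of the composition of OR, Hamming codes and
parities which, to our recollection, is used in \cite{GSTW16} to test the
sharpness of their estimate.

The maximal potential of $Q^n$ is gauge equivalent to Huang's signature, and
its description by anticommuting operators appears in \cite{Ka19,Ma19}. In
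\cite[Subsections 2.4, 3.1 and 3.2]{HHKLMP}, where functions supported on
induced subgraphs also appear, this
potential is treated as the solution of an extremal problem. Its restriction to any subcube is
again maximal. Huang's argument uses maximality on the whole cube. We use it
in addition on subcubes whose dimension is close to $n/k$, and this is the
source of the factor $\log m$. All facts about the potential which we need
are proved below.

Let us also say what is not proved here. For $k=o(n)$, Theorem
\ref{thm:main} gives the asymptotics of $\log\delta(n,k)$, but not of
$\delta(n,k)$ itself. If $k/n$ is bounded away from zero, then $\delta(n,k)$
is of order one, and we do not determine its precise value.

\section{Examples of potentials and subgraphs} \label{sec:examples}

From now on all functions are real-valued. The space of functions on $H$ with
the standard inner product is denoted by $\ell^2(H)$, and such functions are
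extended by zero to $Q^n$.

\subsection{The maximal potential of the hypercube}

Let
$$ \sigma(x,x+i)=(-1)^{|\{l\in x\,:\,l<i\}|}. $$
This sign does not depend on the orientation of the edge. For $i\in[n]$ and
$J\subset[n]$ we define symmetric operators on $\ell^2(Q^n)$ by
$$ \gamma_if(x)=\sigma(x,x+i)f(x+i), \qquad A_J=\sum_{i\in J}\gamma_i,
\qquad A=A_{[n]}. $$
Then $\Delta^\sigma=n\,\Id-A$, and $A_J$ is the direct sum of the magnetic
adjacency operators of the subcubes with directions $J$. The first part of
the next lemma says that $\sigma$ is maximal on each of these subcubes.

\begin{lemma} \label{lem:clifford}
We have $A_J^2=|J|\,\Id$, and hence $\|A_J\|=\sqrt{|J|}$, for every
$J\subset[n]$. The eigenvalue $\sqrt n$ of $A$ has multiplicity $2^{n-1}$.
\end{lemma}

\begin{proof}
Clearly $\gamma_i^2=\Id$. For $i<l$ we have
$\sigma(x+i,x+i+l)=-\sigma(x,x+l)$ and $\sigma(x+l,x+l+i)=\sigma(x,x+i)$, so
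$\gamma_i\gamma_l=-\gamma_l\gamma_i$. This proves the first statement. The
second follows since $\tr A=0$.
\end{proof}

For a non-empty induced subgraph $H$, let $P$ be the orthogonal projection
onto $\ell^2(H)$, and let
\begin{equation} \label{eq:B}
B=\frac1{\sqrt n}\,PAP:\ \ell^2(H)\to\ell^2(H).
\end{equation}

\begin{lemma}[cf. \cite{Hu19}] \label{lem:mult}
The spectrum of $B$ lies in $[-1,1]$, and
$\dim\ker(B-\Id)\ge\operatorname{exc}(H)$.
\end{lemma}

\begin{proof}
We have $\|B\|\le1$ by Lemma \ref{lem:clifford}. The intersection of
$\ell^2(H)$ with $\ker(A-\sqrt n\,\Id)$ has dimension at least
$|H|+2^{n-1}-2^n$, and $B$ acts on it as the identity.
\end{proof}

\subsection{Subgraphs obtained from codes}

\begin{example} \label{ex:codes}
Let $\sqrt n\le k\le n$ and $q=\lceil n/k\rceil$. We will split $Q^n$ into two
induced subgraphs of maximal degree at most $k$, one of which has excess at
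least $2^n(8q)^{-q}$. In particular,
\begin{equation} \label{eq:lower}
\delta(n,k)\ge(8q)^{-q}.
\end{equation}
\end{example}

Let us carry out the construction. Since $n\le k^2$, we have $q\le k$. Hence
$p=\lfloor k/q\rfloor$ satisfies $p\ge1$ and $qp\le k<2qp$. Partition $[n]$
into non-empty blocks $I_1,\dots,I_q$ of size at most $k$, and choose an
integer $r$ with $2q\le2^r<4q$. As $2^rp>k$, there is a map
$\chi:[n]\to\mathbb F_2^r$ which takes each value at most $p$ times on each
block. Consider the linear codes
$$ C_l=\Big\{u\subset I_l:\ |u|\text{ is even and }
\sum_{i\in u}\chi(i)=0\Big\}, \qquad l=1,\dots,q. $$
They are defined by $r+1$ linear equations, so $|C_l|\ge2^{|I_l|}/(8q)$. If
$u\subset I_l$ and $u+i\in C_l$, then $\chi(i)$ is determined by $u$.
Therefore, every $u\subset I_l$ has at most $p$ neighbours in $C_l$.

Let $F(x)=1$ if $x\cap I_l\notin C_l$ for all $l$, and let $F(x)=0$ otherwise.
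If $F(x)=1$, then $F(x+i)=0$ for at most $qp\le k$ directions $i$. If
$F(x)=0$, say $x\cap I_l\in C_l$, then $F(x+i)=1$ is only possible for
$i\in I_l$, and hence again for at most $k$ directions. Now set
$$ H_\epsilon=\{x: |x|+F(x)\equiv\epsilon \bmod 2\}, \qquad \epsilon=0,1. $$
The function $F$ changes its value along every edge of $H_\epsilon$, so
$d_{\max}(H_\epsilon)\le k$. Since all elements of $C_l$ have even size, we
have
$$ |H_0|-|H_1|=\sum_x(-1)^{|x|}(1-2F(x))
=-2\prod_{l=1}^q\sum_{u\subset I_l,\ u\notin C_l}(-1)^{|u|}
=-2\prod_{l=1}^q(-|C_l|). $$
The larger of the two subgraphs thus has excess
$\prod_l|C_l|\ge2^n(8q)^{-q}$. \qed

\section{General results} \label{sec:general}

The aim of this section is the following bound. Together with
\eqref{eq:lower}, it proves Theorem \ref{thm:main}.

\begin{theorem} \label{thm:upper}
There is a universal constant $C$ such that, for $1\le k\le n/2$ and $m=n/k$,
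every induced subgraph $H\subset Q^n$ with $d_{\max}(H)\le k$ satisfies
$$ \operatorname{exc}(H)\le2^n\left(\frac{C(\log m)^8}{m}\right)^m. $$
\end{theorem}

Throughout the section, $H$ is a non-empty induced subgraph with
$d_{\max}(H)\le k$, and $B$ is the operator \eqref{eq:B}. We work with
positive integers $t\ge2$, $b>t$, $\tau$ and $j$, which will be chosen in
Subsection \ref{subsec:proof}, and we put
$$ a=b-t, \qquad w=t\,\lceil b/\tau\rceil, \qquad
M=\Big(\frac{\Id+B}{2}\Big)^j. $$
The matrix entries of the symmetric operator $M$ are denoted by $M(x,y)$,
$x,y\in H$. They vanish if $|x+y|>j$.

\subsection{Crossing a given set of directions}

\begin{lemma} \label{lem:prop}
For every $x\in H$ and every $J\subset[n]$ with $|J|=a$,
$$ \sum_{y\in H:\ J\subset x+y}M(x,y)^2\le\binom ja^2\Big(\frac an\Big)^a. $$
\end{lemma}

\begin{proof}
Write $R=(\Id+B)/2=X+Y$, where
$$ X=\frac{PA_JP}{2\sqrt n}, \qquad
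Y=\frac12\Big(\Id+\frac{PA_{[n]\setminus J}P}{\sqrt n}\Big). $$
Lemma \ref{lem:clifford} gives $\|X\|\le\sqrt{a/n}$, $\|Y\|\le1$ and
$\|R\|\le1$. Expand $M=(X+Y)^j$ into words in $X$ and $Y$, and let $S$ be the
sum of the words with fewer than $a$ letters $X$. Grouping the other words
according to the positions of their $a$ rightmost letters $X$, we obtain
$$ M-S=\sum_{p_0+\dots+p_a=j-a}R^{p_0}XY^{p_1}XY^{p_2}\cdots XY^{p_a}. $$
This sum has $\binom ja$ terms, so $\|M-S\|\le\binom ja(a/n)^{a/2}$.

Let $\one_x$ be the indicator function of $x$. The operator $Y$ does not move
in any direction of $J$, and $X$ moves in exactly one. Hence $S\one_x$
vanishes at all $y$ with $J\subset x+y$. The sum in the lemma is therefore at
most $\|(M-S)\one_x\|^2$.
\end{proof}

\subsection{Decomposition into subcubes}

In this and the next subsection we fix a base vertex $y$, and we call
$h(x)=|x+y|$ the \emph{level} of $x$. For $x,z\in H$ we write $x\preceq z$ if
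there is a path in $H$ from $x$ to $z$, possibly of length zero, along which
the level increases at every step. In this case $z+y$ is the disjoint union
of $x+y$ and $x+z$, and $h(z)-h(x)=|x+z|$. Let
$$ L(z)=\{x\in H: x\preceq z,\ |x+z|<t\}. $$
The set $L(z)$ lies in the subcube through $y$ with directions $z+y$. By
Lemma \ref{lem:clifford}, every function $\varphi$ supported in $L(z)$
satisfies
\begin{equation} \label{eq:subcube}
\langle\varphi,A\varphi\rangle=\langle\varphi,A_{z+y}\varphi\rangle
\le\sqrt{h(z)}\,\|\varphi\|^2.
\end{equation}

\begin{proposition} \label{prop:decomp}
For every $\psi\in\ell^2(H)$ there are functions $\varphi_{\ell,z}$
($\ell\in\Z$, $z\in H$), all but finitely many of them zero, such that
$\varphi_{\ell,z}$ is supported in $L(z)$ and
\begin{itemize}
\item[(a)] $\sum_{\ell,z}\|\varphi_{\ell,z}\|^2=t\,\|\psi\|^2$,
\item[(b)] $\sum_{\ell,z}\langle\varphi_{\ell,z},A\varphi_{\ell,z}\rangle
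=(t-1)\,k^{-1/2}\langle\psi,A\psi\rangle$,
\item[(c)] $\sum_\ell\varphi_{\ell,z}(x)^2\le t\,k^{-|x+z|}\psi(x)^2$ for all
$z\in H$ and $x\in L(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the windows $W_\ell=\{x\in H:\ell\le h(x)<\ell+t\}$. Starting from
the highest level of $W_\ell$ and proceeding downwards, we define numbers
$c_\ell(x)$ by the requirement
\begin{equation} \label{eq:weights}
\sum_{z\in W_\ell:\ x\preceq z}c_\ell(z)\,k^{h(x)-h(z)}=1
\qquad\text{for all $x\in W_\ell$.}
\end{equation}
We claim that $0\le c_\ell(x)\le1$. Assume that this holds on all levels
above $h(x)$. Every $z\ne x$ in \eqref{eq:weights} satisfies $x'\preceq z$
for at least one neighbour $x'\in W_\ell$ of $x$ with $h(x')=h(x)+1$. There
are at most $k$ such neighbours. Using \eqref{eq:weights} at each of them, we
find
$$ 0\le\sum_{z\in W_\ell\setminus\{x\}:\ x\preceq z}c_\ell(z)k^{h(x)-h(z)}
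\le\sum_{x'}\frac1k\sum_{z\in W_\ell:\ x'\preceq z}c_\ell(z)k^{h(x')-h(z)}
\le1. $$
The first sum equals $1-c_\ell(x)$, which proves the claim. Now let
$$ \varphi_{\ell,z}(x)=
\begin{cases}
\sqrt{c_\ell(z)}\;k^{(h(x)-h(z))/2}\,\psi(x)
& \text{if $x,z\in W_\ell$ and $x\preceq z$,}\\
0 & \text{otherwise.}
\end{cases} $$
This function is supported in $L(z)$. Every vertex of $H$ lies in exactly $t$
windows. Hence (a) follows from \eqref{eq:weights}, and (c) follows from
$c_\ell\le1$.

For (b), let $x,x'\in W_\ell$ be neighbours in $Q^n$ with $h(x')=h(x)+1$.
Since $H$ is induced, $x'\preceq z$ implies $x\preceq z$. Thus
\begin{align*}
\sum_z\varphi_{\ell,z}(x)\varphi_{\ell,z}(x')
&=k^{-1/2}\psi(x)\psi(x')
\sum_{z\in W_\ell:\ x'\preceq z}c_\ell(z)k^{h(x')-h(z)}\\
&=k^{-1/2}\psi(x)\psi(x').
\end{align*}
If one of $x,x'$ is not in $W_\ell$, then the left hand side vanishes. Every
edge of $H$ lies in exactly $t-1$ windows. Multiplying by $2\sigma(x,x')$ and
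summing over all edges and all $\ell$ gives (b).
\end{proof}

\begin{remark}
It is essential that all edges receive exactly the same factor $k^{-1/2}$,
since the edges contribute to $\langle\psi,A\psi\rangle$ with both signs. As a
by-product, if $H$ lies in a ball of radius $r$ about $y$, then
\eqref{eq:subcube} and the limit $t\to\infty$ yield
$\lambda_{\max}(PAP)\le\sqrt{kr}$. So a ground state of $\Delta^\sigma$
supported in $H$ does not fit into any ball of radius less than $n/k$.
\end{remark}

\subsection{Rich vertices}

For most pieces $\varphi_{\ell,z}$ we need a better estimate than
\eqref{eq:subcube}. The exceptional vertices $z$ are the following ones.

\begin{definition} \label{def:rich}
A vertex $z\in H$ is \emph{rich} (with respect to $y$) if there are vertices
$v_1,\dots,v_w\in H$ and pairwise disjoint, possibly empty, sets
$J_1,\dots,J_w\subset z+y$ of total size at least $b$ such that
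\begin{equation} \label{eq:rich}
J_s\subset N(v_s), \qquad |v_s+z|<t, \qquad
v_s+z\subset J_1\cup\dots\cup J_{s-1}
\end{equation}
for all $s=1,\dots,w$.
\end{definition}

\begin{lemma} \label{lem:poor}
If $z\in H$ is not rich, then every function $\varphi$ supported in $L(z)$
satisfies
$$ \langle\varphi,A\varphi\rangle
\le\big(\sqrt b+2\sqrt{\tau t}\,\big)\|\varphi\|^2. $$
\end{lemma}

\begin{proof}
For $v\in H$, let $N^-(v)=N(v)\cap(v+y)$ be the set of directions leading from
$v$ to a lower level within $H$. Note that $N^-(v)\subset z+y$ for
$v\in L(z)$. We build a list of pairs $(v_s,J_s)$ satisfying \eqref{eq:rich}
in rounds. At each moment, $J$ denotes the union of the sets $J_s$ listed so
far, so $J=\emptyset$ initially.

Suppose that $|J|<b$ and that there is $v\in L(z)$ with
$|N^-(v)\setminus J|\ge\tau$. Choose a path $z=u_0,u_1,\dots,u_p=v$ in $H$
along which the level decreases. Here $p<t$, and the directions
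$i_1,\dots,i_p$ of this path lie in $z+y$. Append to the list, one after the
other, the pairs
$$ (u_0,\{i_1\}\setminus J),\ \dots,\ (u_{p-1},\{i_p\}\setminus J),\quad
(v,N^-(v)\setminus J). $$
All of them satisfy \eqref{eq:rich}. Such a round appends at most $t$ pairs
and increases $|J|$ by at least $\tau$. The procedure therefore stops after at
most $\lceil b/\tau\rceil$ rounds, with at most $w$ pairs.

If $|J|\ge b$ at the end, then we can fill up the list with pairs
$(z,\emptyset)$, and $z$ is rich. This is excluded, so we end with
$$ |J|<b \qquad\text{and}\qquad
|N^-(v)\setminus J|<\tau\quad\text{for all $v\in L(z)$.} $$
By Lemma \ref{lem:clifford}, we have
$\langle\varphi,A_J\varphi\rangle\le\sqrt b\,\|\varphi\|^2$. Next, consider
the edges inside $L(z)$ whose direction is not in $J$. Each vertex is the
upper end of fewer than $\tau$ of them. Each vertex $x$ is the lower end of
fewer than $t$ of them, since their directions lie in $x+z$. For such an edge
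with lower end $x$ and upper end $x'$ we use
$$ 2|\varphi(x)\varphi(x')|\le\sqrt{\tau/t}\;\varphi(x)^2
+\sqrt{t/\tau}\;\varphi(x')^2. $$
Summation gives
$\langle\varphi,A_{[n]\setminus J}\varphi\rangle
\le2\sqrt{\tau t}\,\|\varphi\|^2$, and the lemma follows.
\end{proof}

From now on the base vertex varies, and we write $L_y(z)$ instead of $L(z)$.
The point of the next lemma is that the family $\JJ(x,z)$ does not depend on
$y$.

\begin{lemma} \label{lem:count}
Let $x,z\in H$ with $|x+z|<t$. There is a family $\JJ(x,z)$ of $a$-element
subsets of $[n]$ with
$$ |\JJ(x,z)|\le(b+1)^{tw}\binom{wk}{a} $$
and with the following property: if $x\in L_y(z)$ and $z$ is rich with respect
to $y$, then $x+y$ contains a member of $\JJ(x,z)$.
\end{lemma}

\begin{proof}
Let $Z=x+z$. We define $\JJ(x,z)$ as the family of all unions
$J_1'\cup\dots\cup J_w'$ of pairwise disjoint sets of total size $a$ for which
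there are $v_1,\dots,v_w\in H$ with
$$ J_s'\subset N(v_s), \qquad |v_s+z|<t, \qquad
v_s+z\subset Z\cup J_1'\cup\dots\cup J_{s-1}'. $$
The last set has at most $b$ elements. Given $J_1',\dots,J_{s-1}'$, there are
thus at most $(b+1)^t$ choices for $v_s$, and then at most $\binom k{a_s}$
choices for a set $J_s'$ of size $a_s$. By Vandermonde's identity,
$$ |\JJ(x,z)|\le(b+1)^{tw}\sum_{a_1+\dots+a_w=a}\ \prod_{s=1}^w\binom k{a_s}
=(b+1)^{tw}\binom{wk}a. $$

Now let $x\in L_y(z)$, and let $(v_s,J_s)$ be as in Definition \ref{def:rich}.
The sets $J_s'=J_s\setminus Z$ lie in $(z+y)\setminus Z=x+y$, and their total
size is at least $b-t=a$. Let $s_0$ be the first index with
$|J_1'\cup\dots\cup J_{s_0}'|\ge a$. Shrink $J_{s_0}'$ so that equality holds,
and replace all later pairs by $(z,\emptyset)$. The resulting union belongs to
$\JJ(x,z)$ and is contained in $x+y$.
\end{proof}

\subsection{Proof of the upper bound} \label{subsec:proof}

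We first combine the previous results into an inequality between traces. Let
$$ \Lambda=\sqrt b+2\sqrt{\tau t}, \qquad
\Theta=(b+1)^{tw}\binom{wk}a\binom ja^2\Big(\frac an\Big)^a. $$

\begin{proposition} \label{prop:trace}
With $m=n/k$, we have
$$ \Big(1-\frac1t\Big)\sqrt m\,\tr(M^2B)
\le\Lambda\,\tr(M^2)+t\sqrt{j+t}\;\Theta\,|H|. $$
\end{proposition}

\begin{proof}
For $y\in H$, we apply Proposition \ref{prop:decomp} with base vertex $y$ to
the function $\psi_y=M\one_y$. This function vanishes above level $j$. By
Proposition \ref{prop:decomp}(c), a piece $\varphi_{\ell,z}$ can only be
non-zero if $h(z)<j+t$. We estimate
$\langle\varphi_{\ell,z},A\varphi_{\ell,z}\rangle$ by \eqref{eq:subcube} if
$z$ is rich and by Lemma \ref{lem:poor} otherwise. Note that
$k^{-1/2}\langle\psi_y,A\psi_y\rangle=\sqrt m\,\langle\psi_y,B\psi_y\rangle$.
After division by $t$, the properties (a)--(c) yield
\begin{equation} \label{eq:oney}
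\Big(1-\frac1t\Big)\sqrt m\,\langle\psi_y,B\psi_y\rangle
\le\Lambda\|\psi_y\|^2+\sqrt{j+t}\;\rho_y,
\end{equation}
where
$$ \rho_y=\sum_{z\text{ rich with respect to }y}\ \sum_{x\in L_y(z)}
k^{-|x+z|}M(x,y)^2. $$

Next we sum over $y$. For $x\in H$, let $U(x)$ be the set of all $z\in H$
with $|x+z|<t$ which can be reached from $x$ by a path in $H$ of length
$|x+z|$. If $x\in L_y(z)$, then $z\in U(x)$. At most $k^p$ paths of length $p$
start at $x$, so $\sum_{z\in U(x)}k^{-|x+z|}\le t$. Lemmas \ref{lem:count} and
\ref{lem:prop} now give
$$ \sum_{y\in H}\rho_y\le\sum_{x\in H}\ \sum_{z\in U(x)}k^{-|x+z|}
\sum_{J\in\JJ(x,z)}\ \sum_{y\in H:\ J\subset x+y}M(x,y)^2\le t\,\Theta\,|H|. $$
Finally, $\sum_y\|\psi_y\|^2=\tr(M^2)$ and
$\sum_y\langle\psi_y,B\psi_y\rangle=\tr(M^2B)$. So the proposition follows by
summing \eqref{eq:oney} over $y\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
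For $m$ in a bounded subinterval of $[2,\infty)$, the statement is trivial
once $C$ is large. We may therefore assume that $m$ exceeds a large universal
constant.

\medskip

{\bf Step 1:} We choose the parameters as
$$ t=\lceil\log m\rceil, \qquad b=\Big\lfloor\Big(1-\frac8t\Big)m\Big\rfloor,
\qquad \tau=\Big\lfloor\frac m{t^3}\Big\rfloor, \qquad j=\lceil t^2m\rceil. $$
Since $m$ is large, we have $t\ge18$ and $m\ge2t^3$. Consequently,
\begin{equation} \label{eq:params}
\frac m2\le\Big(1-\frac9t\Big)m\le a\le m, \qquad w\le2t^4, \qquad
\frac ja\le3t^2, \qquad j+t\le2t^2m.
\end{equation}
Moreover,
$$ \Lambda\le\Big(1-\frac4t\Big)\sqrt m+\frac2t\sqrt m
\le\Big(1-\frac1t\Big)^2\sqrt m. $$
With $\lambda=1-1/t$, Proposition \ref{prop:trace} becomes
\begin{equation} \label{eq:above}
\tr\big(M^2(B-\lambda\,\Id)\big)\le2t^2\,\Theta\,2^n.
\end{equation}

\medskip

{\bf Step 2:} We estimate the same trace from below. An eigenvalue
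$\beta\in[-1,1]$ of $B$ contributes $(\frac{1+\beta}2)^{2j}(\beta-\lambda)$ to
it. This contribution equals $1/t$ for $\beta=1$ and is non-negative for
$\beta\ge\lambda$. For $\beta<\lambda$, its absolute value is at most
$$ 2\Big(1-\frac1{2t}\Big)^{2j}\le2e^{-j/t}\le2m^{-m}. $$
By Lemma \ref{lem:mult}, the trace is therefore at least
$\operatorname{exc}(H)/t-2m^{-m}2^n$. Together with \eqref{eq:above}, this
shows
\begin{equation} \label{eq:excess}
2^{-n}\operatorname{exc}(H)\le2t\,m^{-m}+2t^3\,\Theta.
\end{equation}

\medskip

{\bf Step 3:} It remains to bound $\Theta$. Using $\binom Na\le(eN/a)^a$ and
\eqref{eq:params}, we obtain
$$ \binom{wk}a\binom ja^2\Big(\frac an\Big)^a
\le\Big(\frac{e^3wj^2}{a^2m}\Big)^a\le\Big(\frac{400\,t^8}m\Big)^a
\le\Big(\frac{400\,e^9\,t^8}m\Big)^m. $$
In the last step we used $m^{-a}\le m^{-m}m^{9m/t}\le m^{-m}e^{9m}$.
Furthermore, for large $m$,
$$ 2t^3(b+1)^{tw}\le2t^3(m+1)^{2t^5}\le2^m. $$
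Inserting these estimates into \eqref{eq:excess} and using $t\le2\log m$
completes the proof.
\end{proof}

\section{Consequences} \label{sec:conseq}

\subsection{The degree forced by a given density}

\begin{proof}[Proof of Corollary \ref{cor:inverse}]
Let $\mu=\log(1/\varepsilon)/\log\log(1/\varepsilon)$. As $\varepsilon\to0$,
we have $\mu\to\infty$ and $\mu\log\mu=(1+o(1))\log(1/\varepsilon)$. Since
$\varepsilon\ge2^{-n}$, we also have $n\to\infty$. Fix $0<\theta<1$.

Let $k=D(n,\varepsilon)$, so that $\delta(n,k)\ge\varepsilon$. By Lemma
\ref{lem:mult}, we have $k\ge\sqrt n$, because the norm of $PAP$ is at most
the maximal degree. If $k\le(1-\theta)n/\mu$, then $m=n/k\ge\mu/(1-\theta)$.
In this case Theorem \ref{thm:upper} gives
$\delta(n,k)\le e^{-(1-o(1))m\log m}<\varepsilon$ for small $\varepsilon$, a
contradiction. This proves the lower bound.

Conversely, let $k=\lceil\max\{\sqrt n,(1+\theta)n/\mu\}\rceil$. For small
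$\varepsilon$ we have $k\le n$ and $n/k\le\mu/(1+\theta)$, and
\eqref{eq:lower} gives $\delta(n,k)\ge\varepsilon$. Hence
$D(n,\varepsilon)\le k$. Since $\theta$ was arbitrary, the corollary follows.
\end{proof}

\subsection{Relation to Fourier coefficients}

The \emph{sensitivity} of $f:Q^n\to\{\pm1\}$ is the maximum, over all $x$, of
the number of directions $i$ with $f(x+i)\ne f(x)$. The Fourier coefficients
of $f$ are $\widehat f(S)=2^{-n}\sum_x(-1)^{|x\cap S|}f(x)$ for
$S\subset[n]$.

\begin{corollary} \label{cor:fourier}
Let $f:Q^n\to\{\pm1\}$ have sensitivity at most $k\ge1$. For every
$S\subset[n]$ with $m=|S|/k\ge2$,
$$ |\widehat f(S)|\le2\left(\frac{C(\log m)^8}m\right)^m. $$
If $|S|\le k^2$, then there is such a function with
$|\widehat f(S)|\ge2(8\lceil m\rceil)^{-\lceil m\rceil}$.
\end{corollary}

\begin{proof}
On each subcube with directions $S$, let $H_\pm$ be the set where
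$(-1)^{|x\cap S|}f(x)=\pm1$. The function $f$ changes its sign along every
edge of $H_\pm$, so both subgraphs have maximal degree at most $k$. The
coefficient $\widehat f(S)$ is the average of $2^{-|S|}(|H_+|-|H_-|)$ over
these subcubes. Hence $|\widehat f(S)|\le2\delta(|S|,k)$, and Theorem
\ref{thm:upper} applies. For the second statement, take $f=(-1)^F$, where $F$
is the function of Example \ref{ex:codes} in the variables of $S$.
\end{proof}

\subsection{Abelian Cayley graphs}

Huang's theorem was extended to Cayley graphs of $\Z_2^r$ in \cite{AZ20} and
to all abelian Cayley graphs in \cite{PT20}. The reduction to the hypercube
used in the latter work transfers our bound as well.

\begin{corollary} \label{cor:cayley}
Let $\Gamma$ be a finite abelian group, let $S=-S\subset\Gamma\setminus\{0\}$,
and let $n$ be the number of distinct sets $\{s,-s\}$ with $s\in S$. Assume
that $U\subset\Gamma$ induces a subgraph of maximal degree at most $k\ge1$ in
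the Cayley graph of $(\Gamma,S)$, and that $m=n/k\ge2$. Then
$$ \frac{|U|}{|\Gamma|}\le\frac12+\left(\frac{C(\log m)^8}m\right)^m. $$
\end{corollary}

\begin{proof}
Choose representatives $s_1,\dots,s_n$ of the sets $\{s,-s\}$. For
$g\in\Gamma$, define $\pi_g:Q^n\to\Gamma$ by $\pi_g(x)=g+\sum_{i\in x}s_i$.
The $n$ neighbours of $x$ are mapped to distinct neighbours of $\pi_g(x)$, so
$\pi_g^{-1}(U)$ has maximal degree at most $k$. The average of
$2^{-n}|\pi_g^{-1}(U)|$ over $g$ is $|U|/|\Gamma|$, and we conclude by Theorem
\ref{thm:upper}.
\end{proof}

\section{Some open problems} \label{sec:problems}

Our results leave the following questions unanswered.

\begin{problem}[Second Order Problem]
The two sides of \eqref{eq:main} differ by a factor $(\log m)^{O(m)}$. Is it
true that $\delta(n,k)\le(C/m)^m$ with a universal constant $C$?
\end{problem}

\begin{problem}[Linear Degree Problem]
For fixed $0<\kappa<1$, determine the asymptotic value of
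$\delta(n,\lfloor\kappa n\rfloor)$ as $n\to\infty$. By Theorem \ref{thm:main},
all limit points of this sequence are of the form $\kappa^{(1+o(1))/\kappa}$
as $\kappa\to0$.
\end{problem}

\begin{problem}[Fourier Tail Problem]
Corollary \ref{cor:fourier} concerns one coefficient at a time. Is the total
weight $\sum_{|S|\ge mk}\widehat f(S)^2$ of a function of sensitivity $k$ also
bounded by $m^{-cm}$ for large $m$, with a universal constant $c>0$?
\end{problem}

\begin{problem}[Weighing Matrix Problem]
Hypercubes belong to the class of $d$-regular bipartite graphs with
$\nu(G)=d-\sqrt d$, which is identified in \cite{HHKLMP} with the class of
support graphs of unit weighing matrices. Lemma \ref{lem:mult} carries over to
all of these graphs, but they need not have a comparable supply of subcubes.
For which of them does Theorem \ref{thm:upper} have an analogue with $m=d/k$?
\end{problem}

\end{document}
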